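\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bfsig}{{\boldsymbol{\sigma}}}
\newcommand{\bfgam}{{\boldsymbol{\gamma}}}
\newcommand{\bfrho}{{\boldsymbol{\rho}}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Subfields of random Galois extensions]{Subfields of random Galois extensions of Hilbertian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a countable Hilbertian field. We prove that for almost all
$\bfsig\in\Gal(K)^e$, every field between $K$ and the maximal Galois
extension of $K$ fixed by $\bfsig$ is Hilbertian. The same holds with
$\bfsig$ replaced by any nontrivial word in $\bfsig$, and we determine
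exactly which sets of profinite words can be used. Countability cannot be
dropped: over $\mathbb{C}(t)$ the set of good $\bfsig$ is not measurable.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $M\subseteq N$ be fields. We say that $N$ is {\bf Hilbertian over $M$}
if each irreducible $f\in N[X,Y]$, monic and separable in $Y$, stays
irreducible over $N$ under infinitely many substitutions $X\mapsto a\in M$.
A field is {\bf Hilbertian} if it is Hilbertian over itself. Number fields
and function fields are the basic examples; see \cite{FJ} and the recent
survey \cite{FehmJav}.

Fix a field $K$, a separable closure $K_s$, and an integer $e\geq1$. Put
$\Gal(K)=\Gal(K_s/K)$. A tuple $\bfsig\in\Gal(K)^e$ generates a closed
subgroup $\langle\bfsig\rangle$, with fixed field $K_s(\bfsig)$. If $R$ is a
tuple or a set of elements of $\Gal(K)$, then $[R]_K$ stands for the smallest
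closed normal subgroup of $\Gal(K)$ containing $R$, and $K_s[R]$ for its
fixed field. The words ``almost all'' refer to the Haar measure of
$\Gal(K)^e$.

Suppose that $K$ is countable and Hilbertian. By a theorem of Jarden
\cite{Jarden}, almost all of the fields $K_s[\bfsig]$ are Hilbertian.
Bary-Soroker and Fehm \cite[Theorem 1.1]{BF} extended this as follows: given
a Galois extension $L/K$, the field $L\cap K_s[\bfsig]$ is Hilbertian for
almost all $\bfsig$. Their exceptional set depends on $L$, and $L$ has to be
chosen before $\bfsig$. Indeed, if $L/K$ is infinite, then the tuples with
$L\subseteq K_s[\bfsig]$ form a null set. So their theorem leaves open whether
all Galois subextensions of a random $K_s[\bfsig]/K$ are Hilbertian, and it
does not concern the other subextensions.

Extensions all of whose intermediate fields are Hilbertian are provided by the
criterion of Bary-Soroker, Fehm and Wiese \cite{BFW}, which requires a Galois
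group of finite abelian-simple length. It does not apply here, because almost
surely every finite group that is regular over $K$ is a quotient of
$\Gal(K_s[\bfsig]/K)$. Nevertheless, one null set serves for all subfields,
Galois or not.

\begin{theorem}\label{thm:main}
Let $K$ be a countable Hilbertian field. For almost all $\bfsig\in\Gal(K)^e$,
every field $M$ with $K\subseteq M\subseteq K_s[\bfsig]$ is Hilbertian.
Moreover, $K_s[\bfsig]$ is Hilbertian over $M$ if and only if $[M:K]=\infty$.
\end{theorem}

The second assertion completes a remark in \cite[Section 6]{BF}, where a
statement of this kind is noted for certain Galois extensions $M/K$. The first
assertion is a special case of a criterion that also applies outside of
$K_s[\bfsig]$.

\begin{theorem}\label{thm:test}
Let $K$ be a countable Hilbertian field. For almost all $\bfsig\in\Gal(K)^e$,
every field $K\subseteq M\subseteq K_s$ with one of the following properties
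is Hilbertian.
\begin{enumerate}
\item[(a)] For each $K$-conjugate $M'$ of $M$ and each prime $p$, the
compositum $M'K_s(\bfsig)$ has a cyclic extension of degree $p$.
\item[(b)] Each $K$-conjugate of $M$ is fixed pointwise by some nontrivial
reduced word in $\sigma_1^{\pm1},\dots,\sigma_e^{\pm1}$.
\item[(c)] $e\geq2$ and $M$ has infinitely many $K$-embeddings into
$K_s(\bfsig)$.
\end{enumerate}
\end{theorem}

For example, (b) covers all intermediate fields of $K_s[\sigma_1^n]/K$ for
$n\geq 1$, and of $K_s[\sigma_1\sigma_2\sigma_1^{-1}\sigma_2^{-1}]/K$. Part (c)
is false for $e=1$; see the remark in Section~\ref{sec:proof}. Part (b) is
false for profinite words, and for these we have a complete answer. Call a
profinite group {\bf nowhere perfect} if it has a quotient $\ZZ/p\ZZ$ for
every prime $p$.

\begin{theorem}\label{thm:exact}
Let $K$ be a countable Hilbertian field. For almost all $\bfsig\in\Gal(K)^e$,
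the following holds for every closed normal subgroup $R$ of
$\langle\bfsig\rangle$.
\begin{enumerate}
\item[(a)] $K_s[R]$ is Hilbertian if and only if $R$ is nowhere perfect.
\item[(b)] All intermediate fields of $K_s[R]/K$ are Hilbertian if and only if
all closed subgroups of $\langle\bfsig\rangle$ that contain $R$ are nowhere
perfect.
\end{enumerate}
\end{theorem}

The one remaining hypothesis is countability. We show that it cannot be
removed, not even from the theorems of \cite{Jarden} and \cite{BF}. The best
possible substitute holds over the fully Hilbertian fields of Bary-Soroker and
Paran \cite{BP}, whose definition is recalled in Section~\ref{sec:measure}.
Every function field is fully Hilbertian \cite[Theorem 1.2]{BP}.

\begin{theorem}\label{thm:unc}
\begin{enumerate}
\item[(a)] If $K$ is fully Hilbertian, then the set of $\bfsig\in\Gal(K)^e$
that satisfy the conclusions of Theorems \ref{thm:main}--\ref{thm:exact} has
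outer measure $1$.
\item[(b)] If $K=k(t)$ with $k$ uncountable, then the set of $\bfsig$ for
which all intermediate fields of $K_s[\bfsig]/K$ are Hilbertian has inner
measure $0$.
\item[(c)] If in addition $k$ is algebraically closed, then the set of
$\bfsig$ for which $K_s[\bfsig]$ itself is Hilbertian has inner measure $0$.
\end{enumerate}
\end{theorem}

Thus the sets in (b) and (c) are not measurable. The model for this result is
the theorem of Jarden and Shelah \cite{JS} that, over a rational function field
in uncountably many variables, the set of automorphisms with pseudo
algebraically closed fixed field is not measurable. We do not know whether (a)
holds for Hilbertian fields that are not fully Hilbertian.

The proof in \cite{BF} rests on Haran's twisted wreath products \cite{Haran}
and on an infinite linearly disjoint family of Galois subextensions of $L/K$.
The Borel--Cantelli lemma is applied along this family, which ties the null set
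to $L$. We also use Haran's construction, but we apply measure theory before
any subfield is chosen, to obtain a single genericity property of $\bfsig$.
This property lets us prescribe the action of $\langle\bfsig\rangle$ on the
fibers of a cover above several conjugates of one element $a\in M$. The
stabilizers in $\langle\bfsig\rangle$ of the corresponding embeddings of $M$
then force the fiber above $a$ to be irreducible over $M$. If there are too few
orbits of embeddings for this argument, then $M/K$ behaves like a small
extension.

Throughout, separable algebraic extensions of $K$ lie in $K_s$, Galois groups
act from the left, and homomorphisms of profinite groups are continuous.

\section{Profinite groups}
\noindent
Closed subgroups of free profinite groups are projective
\cite[Section 22.4]{FJ}. Nowhere perfect groups enter the proofs through the
next lemma.

\begin{lemma}\label{lem:lifts}
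Let $S$ be a projective, nowhere perfect profinite group, let
$\pi\colon\Gamma\to G$ be an epimorphism of finite groups with kernel $A$, and
let $\alpha\colon S\to G$ be a homomorphism. Let $\Delta\leq\Gamma$ be
generated by the images of all homomorphisms $\psi\colon S\to\Gamma$ with
$\pi\psi=\alpha$. Then $A\leq\Delta$.
\end{lemma}

\begin{proof}
By projectivity there is at least one such $\psi$. The set of all of them is
stable under conjugation by $A$, so $A$ normalizes $\Delta$. With
$A_0=A\cap\Delta$ we therefore have
\[
 A\Delta/A_0=(A/A_0)\times(\Delta/A_0).
\]
If $A_0\neq A$, then $A/A_0$ has a subgroup of prime order, so there is a
nontrivial homomorphism $\chi\colon S\to A/A_0$. Lift
$s\mapsto(\chi(s),\psi(s)A_0)$ to a homomorphism $\psi'\colon S\to A\Delta$.
Then $\pi\psi'=\alpha$ and $\psi'(S)\not\leq\Delta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:words}
Let $D$ be the profinite completion of the free group $D_0$ on
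$\sigma_1,\dots,\sigma_e$. Every closed subgroup $S\leq D$ with
$S\cap D_0\neq1$ is nowhere perfect.
\end{lemma}

\begin{proof}
Among the nontrivial reduced words that have a fixed point in $D/S$ choose one
of least length, say $u=s_n\cdots s_1$, and let $y$ be a fixed point of $u$.
After a conjugation, $S$ is the stabilizer of $y$. By minimality the points
$s_j\cdots s_1y$, $0\leq j<n$, are distinct. Choose an open subgroup $V\geq S$
such that their images in $D/V$ are distinct.

In the Schreier graph of $D/V$ the word $u$ traces a closed path without
backtracking and without repeated vertices, so it passes through some edge
exactly once. The fundamental group of this graph is $D_0\cap V$. Counting
passages through that edge, with signs, gives a homomorphism $D_0\cap V\to\ZZ$
with $u\mapsto\pm1$. As $V$ is the profinite completion of $D_0\cap V$, we get
for each $p$ a homomorphism $V\to\ZZ/p\ZZ$ that does not vanish at $u\in S$.
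\end{proof}

\begin{lemma}\label{lem:baire}
Let $D$ and $H$ be closed subgroups of a profinite group $\mathcal G$, with $D$
finitely generated. After replacing $H$ by a suitable conjugate, the following
holds: for each open normal subgroup $U$ of $D$ we have
\[
 (D\cap\tau H\tau^{-1})U=(D\cap H)U
\]
for all $\tau$ in some neighborhood of $1$ in $\mathcal G$.
\end{lemma}

\begin{proof}
There are countably many cosets $C$ of open normal subgroups of $D$. For each
of them, $T_C=\{\tau\in\mathcal G: C\cap\tau H\tau^{-1}\neq\emptyset\}$ is
closed by compactness, so its boundary is nowhere dense. By Baire's theorem
some $\tau_0$ lies on none of these boundaries. The group
$(D\cap\tau H\tau^{-1})U$ is the union of those of the finitely many cosets
$C$ of $U$ for which $\tau\in T_C$. Hence it is constant for $\tau$ near
$\tau_0$. Replace $H$ by $\tau_0H\tau_0^{-1}$.
\end{proof}

\section{Specializations and small extensions}
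\noindent
A {\bf cover} is a finite Galois extension $F/K(\mathbf x)$, where
$\mathbf x=(x_1,\dots,x_d)$ is a tuple of variables and $F$ lies in a fixed
separable closure of $K_s(\mathbf x)$. For a cover $F$ we always write
\[
 E=F\cap K_s,\quad \Gamma=\Gal(F/K(\mathbf x)),\quad
 A=\Gal(F/E(\mathbf x)),\quad G=\Gal(E/K).
\]
Then $F/E$ is regular and $\Gamma/A=G$. A {\bf lift} on a closed subgroup
$S\leq\Gal(K)$ is a homomorphism $\psi\colon S\to\Gamma$ with
$\psi(\rho)|_E=\rho|_E$ for all $\rho\in S$. Every symmetric group and every
finite abelian group is the group $\Gamma$ of a cover with $d=1$ and $E=K$
\cite[Sections 16.2 and 16.3]{FJ}.

Let $B$ be the integral closure of $K[\mathbf x]$ in $F$, and fix
$0\neq g_F\in K[\mathbf x]$ such that $B[g_F^{-1}]$ is \'etale over
$K[\mathbf x,g_F^{-1}]$. If $\mathbf b\in K_s^d$ and $g_F(\mathbf b)\neq0$,
then $\Gamma$ acts simply transitively, by composition, on the
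$K$-homomorphisms $P\colon B\to K_s$ with $P(\mathbf x)=\mathbf b$. Those that
are the identity on $E$ form one $A$-orbit, and we call them the {\bf points
above $\mathbf b$}. Each point $P$ defines a lift
\[
 \phi_P\colon\Gal(K(\mathbf b))\to\Gamma,\qquad \rho\circ P=P\circ\phi_P(\rho).
\]
For $\alpha\in A$ and $\tau\in\Gal(E)$, the maps $P\alpha$ and $\tau P$ are
points above $\mathbf b$ and $\tau\mathbf b$, respectively, and
\begin{equation}\label{eq:conj}
 \phi_{P\alpha}(\rho)=\alpha^{-1}\phi_P(\rho)\alpha,\qquad
 \phi_{\tau P}(\tau\rho\tau^{-1})=\phi_P(\rho).
\end{equation}

Hilbertianity of $K$ will be used in the following standard form. It is
\cite[Lemma 13.1.1]{FJ}, applied to the compositum of $F$ and the Galois
closure of $L/K$.

\begin{proposition}\label{prop:hit}
Let $K$ be Hilbertian, $F/K(\mathbf x)$ a cover, $0\neq g\in K[\mathbf x]$, and
$L/K$ a finite separable extension. Then there is a point $P$ above some
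$\mathbf b\in K^d$ such that $g(\mathbf b)\neq0$ and $\phi_P(\Gal(L))\geq A$.
In particular, $\phi_P\colon\Gal(K)\to\Gamma$ is surjective.
\end{proposition}

It follows that the absolute Galois group of a Hilbertian field is nowhere
perfect and is not finitely generated. In the other direction we have:

\begin{lemma}\label{lem:irr}
Let $K\subseteq N\subseteq K_s$, and let $f\in N[X,Y]$ be irreducible, monic
and separable in $Y$. Let $F/K(x)$ be a cover that contains the coefficients of
$f$ and the roots of $f(x,Y)$. Then, with finitely many exceptions $a\in N$, the
polynomial $f(a,Y)$ is irreducible over $N$ whenever $\phi_P(\Gal(N))\geq A$ for
some point $P$ above $a$.
\end{lemma}

\begin{proof}
The roots of $f(x,Y)$ lie in $B$. If $a$ is not a zero of the discriminant of
$f$, then $P$ maps them bijectively onto the roots of $f(a,Y)$. The group
$\phi_P(\Gal(N))$ contains $A$ and has image $\Gal(E/E\cap N)$ in $G$, so it
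equals $\Gal(F/(E\cap N)(x))$. This group is transitive on the roots of
$f(x,Y)$. Hence $\Gal(N)$ is transitive on the roots of $f(a,Y)$.
\end{proof}

The next lemma is a variant of the known results on small extensions
\cite[Proposition 16.11.1]{FJ}, \cite{BFP}. We give the proof, since we need
non-Galois extensions in arbitrary characteristic.

\begin{lemma}\label{lem:small}
Let $K$ be Hilbertian, let $K\subseteq M\subseteq K_s$, and let $D$ be a
finitely generated closed subgroup of $\Gal(K)$. If $D\cdot\Gal(M)$ is open in
$\Gal(K)$, then $M$ is Hilbertian.
\end{lemma}

\begin{proof}
Let $f$ and $F$ be as in Lemma~\ref{lem:irr}, with $N=M$, and put $H=\Gal(ME)$.
The set $D\cdot\Gal(M)$ is a finite union of right translates of the closed set
$DH$. So the double coset $DH$ has an interior point, and is therefore open.
Choose an open normal subgroup $O$ of $\Gal(K)$ inside $DH\cap\Gal(E)$ and put
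$J=OH$. Then $J\subseteq DH$. Hence every closed subgroup $J'$ with
$H\leq J'\leq J$ satisfies $J'=(D\cap J')H$ and
$(J:J')=(D\cap J:D\cap J')$. Since $D\cap J$ is finitely generated, only
finitely many such $J'$ have index at most $|A|$ in $J$. Their intersection is
$\Gal(L)$ for a finite extension $L/K$.

Proposition~\ref{prop:hit} gives infinitely many $a\in K$ with a point $P$
above $a$ such that $\phi_P(\Gal(L))\geq A$. As $\phi_P(J)\leq A$, the group
$J\cap\phi_P^{-1}(\phi_P(H))$ has index at most $|A|$ in $J$, so it contains
$\Gal(L)$. Thus $\phi_P(H)\geq A$, and Lemma~\ref{lem:irr} applies.
\end{proof}

\section{Measure theory}\label{sec:measure}
\noindent
We call $\bfsig\in\Gal(K)^e$ {\bf generic} if it has the following property.
\begin{quote}
\it For every cover $F/K(\mathbf x)$, every $0\neq g\in K[\mathbf x]$, and every
$\bfgam\in\Gamma^e$ with $\bfgam|_E=\bfsig|_E$, there is a point $P$ above some
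$\mathbf b\in K^d$ such that $g(\mathbf b)\neq0$, $\phi_P$ is surjective, and
$\phi_P(\bfsig)=\bfgam$.
\end{quote}
Without the surjectivity this is close to the condition that $K_s(\bfsig)$ be
pseudo algebraically closed over $K$, cf.~\cite{JR}, \cite{BSPAC}. The proof of
the next proposition follows the usual argument for that condition.

\begin{proposition}\label{prop:generic}
If $K$ is countable and Hilbertian, then almost all $\bfsig\in\Gal(K)^e$ are
generic.
\end{proposition}

\begin{proof}
There are countably many triples $(F,g,\bfgam)$, so we may fix one. By
Proposition~\ref{prop:hit} we can successively choose points $P_1,P_2,\dots$,
above elements of $K^d$ at which $g$ does not vanish, such that
$\phi_{P_j}(\bigcap_{i<j}\ker\phi_{P_i})\geq A$. Then
$(\phi_{P_1},\dots,\phi_{P_n})$ maps $\Gal(K)$ onto the $n$-fold fiber power of
$\Gamma$ over $G$. So the set of $\bfsig$ with $\bfsig|_E=\bfgam|_E$ and
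$\phi_{P_j}(\bfsig)\neq\bfgam$ for all $j\leq n$ has measure
$|G|^{-e}(1-|A|^{-e})^n$. This tends to $0$.
\end{proof}

Generic tuples satisfy Jarden's free generators theorem \cite{Jarden74}:

\begin{lemma}\label{lem:free}
If $\bfsig$ is generic, then $\langle\bfsig\rangle$ is a free profinite group
with basis $\sigma_1,\dots,\sigma_e$.
\end{lemma}

\begin{proof}
Given $e$ elements of a finite group, embed that group in a symmetric group,
and realize the latter by a cover with $E=K$. Then some $\phi_P$ maps $\bfsig$
to the given elements.
\end{proof}

For uncountable fields we need a way to recognize sets of outer measure $1$.

\begin{lemma}\label{lem:outer}
Assume that $\Gal(K)$ is infinite and let $\Sigma\subseteq\Gal(K)^e$. Suppose
that for every countably generated Galois extension $L/K$, every
$\bar\bfsig\neq(1,\dots,1)$ in $\Gal(L/K)^e$ extends to an element of $\Sigma$.
Then $\Sigma$ has outer measure $1$.
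\end{lemma}

\begin{proof}
Suppose not. Since the Haar measure $\mu$ is regular, there is a closed set $Z$
of positive measure that avoids $\Sigma$ and $(1,\dots,1)$, and there are open
normal subgroups $U_1,U_2,\dots$ of $\Gal(K)$ with $\mu(ZU_n^e)\to\mu(Z)$. Let
$L$ be the fixed field of $U=\bigcap_nU_n$. Then $ZU^e\smallsetminus Z$ is a
null set. By Fubini's theorem there is $\bfsig\in Z$ for which
$\{\bfrho\in U^e:\bfsig\bfrho\notin Z\}$ is a null set in $U^e$. This set is
open, hence empty. So all extensions of $\bfsig|_L$ lie in $Z$. In particular
$\bfsig|_L\neq(1,\dots,1)$, and we have a contradiction.
\end{proof}

By \cite[Theorem 1.1]{BP}, a field $K$ is {\bf fully Hilbertian} if and only if
every cover $F/K(x)$ in one variable has points $P$ above $|K|$ many elements
of $K$ such that the $\phi_P$ are surjective and the fixed fields $F_P$ of their
kernels are linearly disjoint over $E$. Such fields are Hilbertian.

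\begin{proposition}\label{prop:outer}
If $K$ is fully Hilbertian, then the set of generic $\bfsig\in\Gal(K)^e$ has
outer measure $1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:generic} we may assume that $\kappa=|K|$ is
uncountable. We claim that Proposition~\ref{prop:hit} holds for every Galois
extension $L/K$ that is generated by fewer than $\kappa$ elements.

Let first $d=1$. The extension $LE/E$ has fewer than $\kappa$ finite
subextensions, and each of them other than $E$ lies in at most one of the fields
$F_P$. So $F_P\cap LE=E$ for $\kappa$ of the points $P$, and for these
$\phi_P(\Gal(LE))=A$. Only finitely many of them lie above zeros of $g$. If
$d>1$, then by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou} there is a
$K$-rational line in $\mathbb A^d$, not contained in the zero set of $gg_F$,
whose preimage in $\operatorname{Spec}B[g_F^{-1}]$ is geometrically irreducible
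over $E$; cf.~\cite[Section 13.2]{FJ}. This preimage defines a cover in one
variable with the same $\Gamma$ and $E$, and the case $d=1$ proves the claim.

Now let $L_0/K$ be a countably generated Galois extension and
$\bfsig_0\in\Gal(L_0/K)^e$. Enumerate the triples $(F,g,\bfgam)$ by the ordinals
$\lambda<\kappa$. We construct an increasing chain of Galois extensions
$L_\lambda/K$, generated by at most $\max(\aleph_0,|\lambda|)$ elements, and
compatible tuples $\bfsig_\lambda\in\Gal(L_\lambda/K)^e$. At limits we take
unions. Given $L_\lambda$, $\bfsig_\lambda$ and the $\lambda$-th triple, extend
$\bfsig_\lambda$ to $\bfrho\in\Gal(K)^e$. If $\bfrho|_E\neq\bfgam|_E$, put
$L_{\lambda+1}=L_\lambda E$. Otherwise apply the claim to $L_\lambda E$ to get a
point $P$, multiply $\bfrho$ by an element of $\Gal(L_\lambda E)^e$ to achieve
$\phi_P(\bfrho)=\bfgam$, and put $L_{\lambda+1}=L_\lambda F_P$. In both cases
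let $\bfsig_{\lambda+1}=\bfrho|_{L_{\lambda+1}}$.

Every common extension of the $\bfsig_\lambda$ to $K_s$ is generic. So
Lemma~\ref{lem:outer} applies.
\end{proof}

\section{Twisted wreath products}
\noindent
In this section and the next, $K$ is a Hilbertian field of any cardinality,
$\bfsig\in\Gal(K)^e$ is generic, and $D=\langle\bfsig\rangle$.

The cover $\hat F$ in the following proof is essentially Haran's realization of
a twisted wreath product \cite[Lemma 3.1]{Haran}, and the cocycle $c'$ is the
one from Shapiro's lemma; cf.~the Haran--Shapiro induction in \cite{BP}.

\begin{proposition}\label{prop:steer}
Let $F/K(x)$ be a cover in one variable, let $K_1/K$ be a finite separable
extension, and let $\tau_1,\dots,\tau_m\in\Gal(K)$ be such that the double
cosets $D\tau_i\Gal(K_1)$ are distinct. For each $i$ let $\psi_i$ be a lift on
$D_i=D\cap\Gal(\tau_iK_1)$. Then for infinitely many $a\in K_1$ there are points
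$P_i$ above $\tau_i(a)$, $i=1,\dots,m$, with
\[
 \phi_{P_i}|_{D_i}=\psi_i\qquad\mbox{and}\qquad
 \phi_{P_i}(\Gal(E\cdot\tau_iK_1))=A.
\]
\end{proposition}

\begin{proof}
Let $E'/K$ be a finite Galois extension containing $E$ and $K_1$, and let $I$ be
the set of $K$-embeddings $K_1\to K_s$. Choose a basis $\omega_1,\dots,\omega_d$
of $K_1/K$ and variables $\mathbf z=(z_1,\dots,z_d)$, and put
$x_\iota=\sum_k\iota(\omega_k)z_k$ for $\iota\in I$. The matrix
$(\iota(\omega_k))$ is invertible, so the $x_\iota$ are algebraically
independent generators of $E'(\mathbf z)$ over $E'$. For each $\iota$ choose an
$E$-embedding $j_\iota$ of $F$ into the separable closure of $K_s(\mathbf z)$
with $j_\iota(x)=x_\iota$. Let $\hat F$ be the compositum of $E'$ and all
$j_\iota(F)$.

If $w\in\Gal(K(\mathbf z))$, then $w\circ j_\iota$ and $j_{w\iota}$ agree on
$K(x)$. So there is a unique $c(w,\iota)\in\Gamma$ with
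$w\circ j_\iota=j_{w\iota}\circ c(w,\iota)$. It follows that
$\hat F/K(\mathbf z)$ is Galois, say with group $W$, that $c$ is a function on
$W\times I$, and that
\begin{equation}\label{eq:cocycle}
 c(ww',\iota)=c(w,w'\iota)\,c(w',\iota),\qquad c(w,\iota)|_E=w|_E.
\end{equation}
The fields $E'j_\iota(F)$ are regular and algebraically independent over $E'$.
Hence they are linearly disjoint over $E'$ and $\hat F/E'$ is regular
\cite[Section 2.6]{FJ}. So $w\mapsto(c(w,\iota))_\iota$ is an isomorphism
\begin{equation}\label{eq:base}
 \Gal(\hat F/E'(\mathbf z))\cong A^I.
\end{equation}
By \eqref{eq:cocycle} and \eqref{eq:base}, as $w$ runs over the extensions to
$\hat F$ of a given $\rho\in\Gal(E'/K)$, the family $(c(w,\iota))_\iota$ runs
over all families of elements of $\Gamma$ that restrict to $\rho|_E$.

The embeddings $\iota_i=\tau_i|_{K_1}$ lie in distinct $D$-orbits, and $D_i$ is
the stabilizer of $\iota_i$. Let $I_0$ be the union of these orbits. For
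$\iota\in D\iota_i$ choose $r_\iota\in D$ with $r_\iota\iota_i=\iota$ and
$\tilde r_\iota\in\Gamma$ with $\tilde r_\iota|_E=r_\iota|_E$, both equal to $1$
if $\iota=\iota_i$. For $\delta\in D$ put
\[
 c'(\delta,\iota)=\tilde r_{\delta\iota}\;
 \psi_i(r_{\delta\iota}^{-1}\delta r_\iota)\;\tilde r_\iota^{-1}.
\]
Then $c'\colon D\times I_0\to\Gamma$ is continuous and satisfies the two
identities \eqref{eq:cocycle}, and $c'(\delta,\iota_i)=\psi_i(\delta)$ for
$\delta\in D_i$. For $\nu=1,\dots,e$ choose $w_\nu\in W$ with
$w_\nu|_{E'}=\sigma_\nu|_{E'}$ and $c(w_\nu,\iota)=c'(\sigma_\nu,\iota)$ for all
$\iota\in I_0$.

Let $h\in K[x]$ be any nonzero multiple of $g_F$ and let
$g=\prod_\iota h(x_\iota)\in K[\mathbf z]$. Since $\bfsig$ is generic, $\hat F$
has a point $Q$ above some $\mathbf b\in K^d$ such that $g(\mathbf b)\neq0$,
$\phi_Q$ is surjective, and $\phi_Q(\sigma_\nu)=w_\nu$ for all $\nu$. Put
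$a=\sum_k\omega_kb_k\in K_1$. Then $P_\iota=Q\circ j_\iota$ is a point of $F$
above $\iota(a)$. For $\rho\in\Gal(\iota K_1)$ we have
\[
 \rho\circ P_\iota=Q\circ\phi_Q(\rho)\circ j_\iota
 =P_\iota\circ c(\phi_Q(\rho),\iota),
\]
that is, $\phi_{P_\iota}(\rho)=c(\phi_Q(\rho),\iota)$.

By \eqref{eq:cocycle}, the elements $\delta\in D$ with
$c(\phi_Q(\delta),\iota)=c'(\delta,\iota)$ for all $\iota\in I_0$ form a closed
subgroup. It contains every $\sigma_\nu$, so it is $D$. Therefore
$P_i=P_{\iota_i}$ satisfies $\phi_{P_i}|_{D_i}=\psi_i$. Since $\phi_Q$ is
surjective, \eqref{eq:base} gives $\phi_{P_i}(\Gal(E'))=A$, which implies the
second equality. Finally, $h(a)\neq0$, so varying $h$ yields infinitely many
$a$.
\end{proof}

As a first consequence, every closed subgroup of $D$ occurs as the stabilizer of
all embeddings of some field, up to conjugation. This gives the converse
implications in Theorem~\ref{thm:exact}.

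\begin{lemma}\label{lem:realize}
For every closed subgroup $S\leq D$ there is a closed subgroup $H\leq\Gal(K)$
such that, for all $\tau\in\Gal(K)$, the group $D\cap\tau H\tau^{-1}$ is
conjugate to $S$ in $D$. If $S$ is not nowhere perfect, then $H$ can be chosen
so that its fixed field is not Hilbertian.
\end{lemma}

\begin{proof}
Write $S=\bigcap_nV_n$ with open subgroups $D=V_0\geq V_1\geq\cdots$. We
construct open subgroups $\Gal(K)=J_0\geq J_1\geq\cdots$ with $DJ_n=\Gal(K)$ and
$D\cap J_n=V_n$. Given $J_n$, take a cover with $E=K$ whose group is the
symmetric group on $V_n/V_{n+1}$. Apply Proposition~\ref{prop:steer} to it and
to the fixed field of $J_n$, with $m=1$ and $\tau_1=1$. This extends the action
of $V_n$ on $V_n/V_{n+1}$ to an action of $J_n$. Let $J_{n+1}$ be the stabilizer
of the trivial coset. Then $J_n=V_nJ_{n+1}$ and $D\cap J_{n+1}=V_{n+1}$, as
required.

The group $J=\bigcap_nJ_n$ satisfies $D\cap J=S$ and, by compactness,
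$DJ=\Gal(K)$. Let $H$ be any closed normal subgroup of $J$ that contains $S$. If
$\tau\in\delta J$ with $\delta\in D$, then
$D\cap\tau H\tau^{-1}=D\cap\delta H\delta^{-1}=\delta S\delta^{-1}$. So $H=J$
proves the first assertion. If $S$ has no quotient $\ZZ/p\ZZ$, we may take for
$H$ the kernel of the map from $J$ onto its maximal pro-$p$ quotient. Then $H$
has no quotient $\ZZ/p\ZZ$, so its fixed field is not Hilbertian.
\end{proof}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:exact}}\label{sec:proof}
\noindent
We show that the conclusions of the three theorems hold for our generic tuple
$\bfsig$. By Proposition~\ref{prop:generic} this proves the theorems.

\begin{proposition}\label{prop:main}
Let $K\subseteq M\subseteq N\subseteq K_s$ and $S=D\cap\Gal(M)$. Assume that
\begin{enumerate}
\item[(i)] $S$ is nowhere perfect,
\item[(ii)] $D\cdot\Gal(M)$ is not open in $\Gal(K)$, and
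\item[(iii)] for every open normal subgroup $U$ of $D$ there is a finite
subextension $K_0$ of $M/K$ such that $(D\cap\Gal(\tau N))U=SU$ for all
$\tau\in\Gal(K_0)$.
\end{enumerate}
Then $N$ is Hilbertian over $M$.
\end{proposition}

\begin{proof}
Let $f$ and $F$ be as in Lemma~\ref{lem:irr}. The group $S$ is projective by
Lemma~\ref{lem:free}. So by (i) and Lemma~\ref{lem:lifts} there are lifts
$\psi_1,\dots,\psi_m$ on $S$, $m\geq1$, with
\begin{equation}\label{eq:generate}
 A\leq\langle\psi_1(S),\dots,\psi_m(S)\rangle.
\end{equation}
Choose an open normal subgroup $U$ of $D$ such that $U\leq\Gal(E)$ and
$U\cap S\leq\ker\psi_i$ for all $i$. Then each $\psi_i$ extends to a lift on
$V=SU$ that is trivial on $U$. Let $K_0$ be as in (iii). Since $V$ is open in
$D$ and contains $D\cap\Gal(M)$, we can enlarge $K_0$ inside $M$ so that
$D\cap\Gal(K_0)\leq V$.

The double cosets $D\tau\Gal(M)$ are closed and pairwise disjoint. If only
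finitely many of them met the open group $\Gal(EK_0)$, then $D\cdot\Gal(M)$
would have an interior point, contrary to (ii). So there are
$\tau_1,\dots,\tau_m\in\Gal(EK_0)$ in distinct double cosets. By compactness
there is a finite extension $K_1$ of $K_0$ in $M$ such that the double cosets
$D\tau_i\Gal(K_1)$ are distinct. As $K_0\subseteq\tau_iK_1$, the group
$D_i=D\cap\Gal(\tau_iK_1)$ lies in $V$. Proposition~\ref{prop:steer}, applied to
the lifts $\psi_i|_{D_i}$, gives infinitely many $a\in K_1$ together with points
$P_i$ above $\tau_i(a)$.

Fix such an $a$ and a point $P$ above it. Since
$\phi_{P_i}(\Gal(E\cdot\tau_iK_1))=A$, the group $\Gal(E\cdot\tau_iK_1)$ is
transitive on the points above $\tau_i(a)$. Multiplying $\tau_i$ from the left
by a suitable element of this group, we achieve $\tau_iP=P_i$. This does not
change $\tau_i|_{K_1}$, and $\tau_i$ stays in $\Gal(EK_0)$. Hence
$S_i=D\cap\Gal(\tau_iN)$ is contained in $D_i$, and $S_iU=SU$ by (iii). With
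\eqref{eq:conj} we get
\[
 \phi_P(\Gal(N))=\phi_{P_i}(\Gal(\tau_iN))\geq\phi_{P_i}(S_i)
 =\psi_i(S_i)=\psi_i(S)
\]
for every $i$. So $\phi_P(\Gal(N))\geq A$ by \eqref{eq:generate}, and
Lemma~\ref{lem:irr} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
(a) The assumption says that $D\cap\Gal(M')$ is nowhere perfect for every
conjugate $M'$ of $M$. Replacing $M$ by a conjugate, we may assume that
$H=\Gal(M)$ is as in Lemma~\ref{lem:baire}. If $DH$ is open, then $M$ is
Hilbertian by Lemma~\ref{lem:small}. Otherwise we apply
Proposition~\ref{prop:main} with $N=M$, and only (iii) has to be checked. Given
$U$, the required equality holds for all $\tau$ in some open normal subgroup $O$
of $\Gal(K)$, hence for all $\tau\in OH$. So we can take for $K_0$ the fixed
field of $OH$.

(b) By Lemmas \ref{lem:free} and \ref{lem:words}, property (b) implies
property (a).

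(c) Let $f$ and $F$ be as in Lemma~\ref{lem:irr}, with $N=M$. There are
$\tau_1,\tau_2,\ldots\in\Gal(K)$ with $\tau_iM\subseteq K_s(\bfsig)$ that are
pairwise distinct on $M$ and agree on $E$. Replace $M$, $f$, $\tau_i$ by
$\tau_1M$, $\tau_1f$, $\tau_i\tau_1^{-1}$. Then $\tau_i\in\Gal(E)$ for all $i$,
and $F$ is still as in Lemma~\ref{lem:irr}, because it is Galois over $K(x)$.

Since $D$ is free of rank $e$, there are exactly $m=|A|^e$ lifts
$\psi_1,\dots,\psi_m$ on $D$. Choose a finite subextension $K_1$ of $M/K$ on
which $\tau_1,\dots,\tau_m$ are pairwise distinct. As $D$ fixes each
$\tau_iK_1$, Proposition~\ref{prop:steer} applies with $D_i=D$. Let $a$ and
$P_i$ be as provided there, let $P$ be a point above $a$, and put
$\Delta=\phi_P(\Gal(M))$ and $n=(A:A\cap\Delta)$. Write $P_i=\tau_iP\alpha_i$
with $\alpha_i\in A$. By \eqref{eq:conj},
\[
 \psi_i(D)=\alpha_i^{-1}\phi_P(\tau_i^{-1}D\tau_i)\alpha_i
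 \leq\alpha_i^{-1}\Delta\alpha_i.
\]
So every lift on $D$ takes its values in an $A$-conjugate of $\Delta$. There are
at most $n$ such conjugates, and each contains the images of at most
$|A\cap\Delta|^e$ lifts. Therefore $|A|^e\leq n|A\cap\Delta|^e$, that is,
$n^e\leq n$. Since $e\geq2$, we get $A\leq\Delta$, and Lemma~\ref{lem:irr}
applies.
\end{proof}

\begin{remark}
Both hypotheses in (c) are needed. Genericity, applied to covers with $E=K$ and
to $\bfgam=(1,\dots,1)$, shows that $K_s[\bfsig]/K$ is infinite. If
$\tau_1,\dots,\tau_n$ are distinct on $K_s[\bfsig]$, then
$\bigcap_i\tau_i^{-1}K_s(\bfsig)$ has at least $n$ embeddings into
$K_s(\bfsig)$. Its absolute Galois group is finitely generated, so it is not
Hilbertian.

Now let $e=1$ and $K=\mathbb Q$. Almost every $\sigma$ moves a root of unity of
some prime order $\ell$. For $0\neq b\in K_s(\sigma)$, it then permutes the
roots of $Y^\ell-b$ by an affine map of $\mathbb F_\ell$ that is not a
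translation, so it fixes exactly one of them. Let $M$ be the smallest subfield
of $K_s(\sigma)$ that contains $K_s[\sigma]$ and is closed under these roots.
Then $M$ is not Hilbertian. But $M$ arises from $K_s[\sigma]$ by successively
adjoining roots of irreducible polynomials $Y^\ell-b$, so every automorphism of
$K_s[\sigma]$ extends to an embedding $M\to K_s(\sigma)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K\subseteq M\subseteq K_s[\bfsig]$. Every conjugate of $M$ is fixed by
$\sigma_1$, so $M$ is Hilbertian by Theorem~\ref{thm:test}(b).

If $[M:K]=\infty$, apply Proposition~\ref{prop:main} with $N=K_s[\bfsig]$. Here
$S=D$ is free, $D\cdot\Gal(M)=\Gal(M)$ is not open, and $D\cap\Gal(\tau N)=D$
for all $\tau$. So $K_s[\bfsig]$ is Hilbertian over $M$.

Let $n=[M:K]$ be finite. Take a cover $F/K(x)$ with $E=K$ and
$\Gamma=(\ZZ/2\ZZ)^{ne+1}$, and let $f(x,Y)$ be the minimal polynomial of a
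primitive element in $B$. Then $f$ is absolutely irreducible. For all but
finitely many $a\in M$ there is a point $P$ above $a$ that is injective on the
roots of $f(x,Y)$. The $\Gal(K)$-conjugates of $\sigma_1,\dots,\sigma_e$ lie in
$\Gal(M)$ and form at most $ne$ conjugacy classes there. So
$\phi_P([\bfsig]_K)$ is generated by $ne$ elements, and is a proper subgroup of
$\Gamma$. Hence $f(a,Y)$ is reducible over $K_s[\bfsig]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $S$ be a closed subgroup of $D$ that contains $R$, and let $H$ be as in
Lemma~\ref{lem:realize}. Since $R$ is normal in $D$, it lies in every conjugate
of $H$. Thus
\begin{equation}\label{eq:contain}
 [R]_K\leq H.
\end{equation}
For $S=R$ this gives $D\cap[R]_K=R$.

(a) If $R$ is nowhere perfect, then Theorem~\ref{thm:test}(a) therefore applies
to the Galois extension $K_s[R]$. If $R$ has no quotient $\ZZ/p\ZZ$, then
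neither has $[R]_K$, which is generated by conjugates of $R$. So in this case
$K_s[R]$ is not Hilbertian.

(b) If $K\subseteq M\subseteq K_s[R]$, then $R\leq D\cap\Gal(M')$ for every
conjugate $M'$ of $M$. So the condition is sufficient by
Theorem~\ref{thm:test}(a). If some closed $S\geq R$ is not nowhere perfect, then
Lemma~\ref{lem:realize} and \eqref{eq:contain} give an intermediate field of
$K_s[R]/K$ that is not Hilbertian.
\end{proof}

\section{Proof of Theorem \ref{thm:unc}}
\noindent
Part (a) follows from Proposition~\ref{prop:outer} and Section~\ref{sec:proof}.
For (b) and (c) we use polynomials all of whose specializations split by
Hensel's lemma. This is the method by which fields of totally $S$-adic numbers
are shown not to be Hilbertian in \cite{BFtot}.

\begin{lemma}\label{lem:hensel}
Let $q\in K[X]$ be nonconstant and separable, and let $\pi\in K^\times$. Then
\[
 f_{q,\pi}=Y^2-q(X)Y-\pi q(X)
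\]
is absolutely irreducible and separable in $Y$. If $(N,v)$ is a Henselian field
containing $K$, and $a\in N$ satisfies $v(\pi)>0\geq v(q(a))$, then
$f_{q,\pi}(a,Y)$ has two distinct roots in $N$.
\end{lemma}

\begin{proof}
The polynomial is Eisenstein at each root of $q$, and its derivative $2Y-q(X)$
is nonzero. The substitution $Y=q(a)Z$ turns $f_{q,\pi}(a,Y)$ into a multiple of
$Z^2-Z-\pi/q(a)$, whose reduction is $Z(Z-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unc}(b) and (c)]
Let $K=k(t)$ with $k$ uncountable, let $L/K$ be a countably generated Galois
extension, and let $\bar\bfsig\in\Gal(L/K)^e$ be nontrivial. By
Lemma~\ref{lem:outer} it suffices to extend $\bar\bfsig$ to a tuple $\bfsig$
outside the set in question.

Choose a countable subfield $k_0\subseteq k$ such that, with $K_0=k_0(t)$, we
have $L\subseteq K\cdot K_{0,s}$. By Chevalley's theorem, $k$ has a valuation
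that is trivial on $k_0$ and whose residue field $k'$ is algebraic over $k_0$.
It is nontrivial, since $k$ is uncountable. Let $v$ be its Gauss extension to
$K$, which has residue field $k'(t)$, and choose $c\in k^\times$ with $v(c)>0$.
Extend $v$ to an algebraic closure of $K_s$, and let $N\subseteq K_s$ be the
corresponding Henselization of $K$. Note that $v$ is trivial on every algebraic
extension of $K_0$.

(c) Here we take $k_0$ algebraically closed, so that the residue field of $N$ is
$K_0$. Then $N\cap K_{0,s}=K_0$, so $\Gal(N)\to\Gal(K_0)$ is surjective.
Therefore $\bar\bfsig$ extends to some $\bfsig\in\Gal(N)^e$. Some $\sigma_\nu$
is nontrivial on a finite Galois extension of $K_0$. Let $q\in K_0[X]$ be the
minimal polynomial of a primitive element of that extension. Then $\sigma_\nu$
moves every root of $q$.

We claim that $v(q(a))\leq0$ for all $a\in K_s(\bfsig)$. Otherwise
$v(a-\beta)>0$ for a root $\beta$ of $q$. Since $\sigma_\nu$ fixes $a$ and $v$,
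also $v(a-\sigma_\nu\beta)>0$. So $v(\beta-\sigma_\nu\beta)>0$, although $v$ is
trivial on $K_{0,s}$. This proves the claim.

By Lemma~\ref{lem:hensel}, $f_{q,c}(a,Y)$ splits in $K_s(\bfsig)$ for every
$a\in K_s(\bfsig)$. As $f_{q,c}$ has coefficients in $K$, the same is true for
every conjugate of $K_s(\bfsig)$, hence for their intersection $K_s[\bfsig]$. So
$K_s[\bfsig]$ is not Hilbertian.

(b) Choose a monic separable $q_0\in k[X]$ of degree at least $2$, without roots
in $k$ unless $k$ is separably closed. We may assume that $k_0$ was chosen to
contain its coefficients. Put $q=q_0(X)+t$ and $\pi=ct$. Then $q$ is separable,
and its reduction has no root in $k'(t)$, for reasons of degree. So
$v(q(a))\leq0$ for all $a\in N$.

If $k$ is not separably closed, let $N'\subseteq K_s$ be a Henselization of $K$
at the $t$-adic valuation $v'$. Then likewise $v'(\pi)>0\geq v'(q(a))$ for all
$a\in N'$. If $k$ is separably closed, let $N'=K_s$. Let $M$ be the intersection
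of all $K$-conjugates of $N\cap N'$. By Lemma~\ref{lem:hensel},
$f_{q,\pi}(a,Y)$ splits in $M$ for every $a\in M$. So $M$ is a Galois extension
of $K$ that is not Hilbertian. Moreover, $M/k$ is regular: it is separable, and
$k$ is algebraically closed in $M$, because either $k$ is separably closed or
$N'$ has residue field $k$.

We show that $M\cap L=K$. Let $L'/K$ be a finite subextension of $M\cap L$, and
let $\tilde k_0\subseteq\tilde k$ be the algebraic closures of $k_0$ and $k$.
Since $L'\subseteq K\cdot K_{0,s}$ and $\tilde k(t)/\tilde k_0(t)$ is regular,
$L'\tilde k=L_0\tilde k$ for a finite extension $L_0$ of $\tilde k_0(t)$. The
field $N\tilde k$ is a Henselization of $\tilde k(t)$, so its residue field is
$\tilde k_0(t)$. It contains $L_0$, on which $v$ is trivial. Hence
$L_0=\tilde k_0(t)$ and $L'\subseteq\tilde k(t)$. As $L'/k$ is regular, $L'=K$.

Consequently $\bar\bfsig$ extends to some $\bfsig\in\Gal(M)^e$. Then
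$K_s[\bfsig]$ contains the field $M$, which is not Hilbertian.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSPAC}
L.~Bary-Soroker.
On pseudo algebraically closed extensions of fields.
{\em J. Algebra} 322 (2009), 2082--2105.

\bibitem{BF}
L.~Bary-Soroker and A.~Fehm.
Random Galois extensions of Hilbertian fields.
{\em J. Th\'eor. Nombres Bordeaux} 25 (2013), 31--42.

\bibitem{BFtot}
L.~Bary-Soroker and A.~Fehm.
On fields of totally $S$-adic numbers. With an appendix by F.~Pop.
In {\em Valuation Theory in Interaction}, EMS, 2014.

\bibitem{BFP}
L.~Bary-Soroker, A.~Fehm, and S.~Petersen.
Hilbert properties under base change in small extensions.
arXiv:2312.16219.

\bibitem{BFW}
L.~Bary-Soroker, A.~Fehm, and G.~Wiese.
Hilbertian fields and Galois representations.
{\em J. Reine Angew. Math.} 712 (2016), 123--139.

\bibitem{BP}
L.~Bary-Soroker and E.~Paran.
Fully Hilbertian fields.
{\em Israel J. Math.} 194 (2013), 507--538. Numbering as in arXiv:0907.0343.

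\bibitem{FehmJav}
A.~Fehm and A.~Javanpeykar.
Hilbert properties of varieties.
arXiv:2511.18431.

\bibitem{FJ}
M.~D. Fried and M.~Jarden.
{\em Field Arithmetic}. Third edition, Springer, 2008.

\bibitem{Haran}
D.~Haran.
Hilbertian fields under separable algebraic extensions.
{\em Invent. Math.} 137 (1999), 113--126.

\bibitem{Jarden74}
M.~Jarden.
Algebraic extensions of finite corank of Hilbertian fields.
{\em Israel J. Math.} 18 (1974), 279--307.

\bibitem{Jarden}
M.~Jarden.
Large normal extensions of Hilbertian fields.
{\em Math. Z.} 224 (1997), 555--565.

\bibitem{JR}
M.~Jarden and A.~Razon.
Pseudo algebraically closed fields over rings.
{\em Israel J. Math.} 86 (1994), 25--59.

\bibitem{JS}
M.~Jarden and S.~Shelah.
Pseudo-algebraically closed fields over rational function fields.
{\em Proc. Amer. Math. Soc.} 87 (1983), 223--228.

\bibitem{Jouanolou}
J.-P. Jouanolou.
{\em Th\'eor\`emes de Bertini et applications}. Birkh\"auser, 1983.

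\end{thebibliography}

\end{document}
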